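\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{{\rm e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\GG}{{\cal G}}
\newcommand{\brs}{{\sf s}}

\title{Corrugated Loops and the Loop Equation\\ to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The heat kernel of the loop-space Laplacian is represented as a limit of shifts of the contour by an explicit sequence of rapidly oscillating loops. The representation is nonperturbative: the phase factor along the shifted contour converges to that of the Yang--Mills gradient flow for as long as the flow is smooth. The resulting Green function is used to iterate the large-$N$ loop equation. In dimensional regularization it yields the planar Feynman diagrams, with four-gluon vertices and ghost loops, to all orders in $g^2N$. The gluon polarization is worked out at second order, where the harmonic-oscillator average used previously is shown to diverge at fixed momenta.
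\end{abstract}

\tableofcontents

\section{Introduction}

The loop equation of large-$N$ QCD~\cite{MM79,MM81} can be written as a Laplace equation in the space of contours. Iterating it requires a Green function of the loop-space Laplacian $\Delta$. Makeenko~\cite{Mak88,Mak25} proposed to construct one by averaging over fluctuations of the contour with the weight of a harmonic oscillator. He recovered the gluon propagator, the two-gluon diagram and the three-gluon vertex. The gluon and ghost loops of order $(g^2N)^2$ were left open, as were all higher orders. Here the oscillator is replaced by a deterministic shift of the contour, which inverts $\Delta$ exactly and gives every order.

For the vector form of the equation, supplemented by the Bianchi identity, the recovery of planar diagrams with ghosts by a different iteration goes back to Refs.~\cite{MM81,Mig83}; see~\cite{Mig26} for a recent account. It is also known that gauge-fixed perturbation theory obeys the loop equation (cf.~\cite{BGSN82}), and that Wilson loops evolved by the gradient flow obey the heat equation for $\Delta$~\cite{LN11,Vol19,Mig25}. The last fact describes the evolution through the gauge field. Formulas for the heat semigroup of the L\'evy Laplacian which use only the initial functional exist for other classes of functionals~\cite{Lev51,ARS93}. Whether such methods extend to the Yang--Mills case was left open in Ref.~\cite{Vol19}. The new ingredient of this paper is a formula of that kind for non-Abelian phase factors, with a proof of convergence. It draws on L\'evy's averages over oscillating directions~\cite{Lev51}, Nash's successive corrugations~\cite{Nas54}, and the relation between repeated smearing and the gradient flow~\cite{NN06}.

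Sect.~\ref{s2} fixes the notation and shows by an exact example why the oscillator has to be replaced. In Sect.~\ref{s3} the shift formula~\eqref{main1} is proved and the Green function is built from it. Sect.~\ref{s4} applies it to the loop equation. The order $(g^2N)^2$ is completed explicitly, and the all-order result~\eqref{main2} is derived together with uniqueness of the perturbative solution.

\section{The loop equation and the oscillator average}\label{s2}

Acting on a phase factor, the loop-space Laplacian generates the gradient flow of the gauge field. Any proposed heat kernel can be tested against this property. The oscillator average fails the test for a constant magnetic field.

\subsection{Loop-space Laplacian and gradient flow}

Let $A_\mu$ be an anti-Hermitean $N\times N$ matrix field on $\mathbb R^d$, and put
\begin{equation}
D_\mu=\partial_\mu+A_\mu,\quad F_{\mu\nu}=[D_\mu,D_\nu],\quad
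\nabla_\mu X=[D_\mu,X],\quad Y_\nu=\nabla_\mu F_{\mu\nu}.
\end{equation}
The phase factor $U[A,x]$ along a path $x(\sigma)$, $0\le\sigma\le1$, is the value at $\sigma=1$ of the solution of $\dot U=UA_\mu\dot x^\mu$, $U(0)=1$. For closed paths we write $\Phi=N^{-1}\tr U$, and $U_{xx}$ denotes the phase factor around the loop starting at its point $x$. The Laplacian
\begin{equation}
\Delta=\int_0^1d\sigma\int_{\sigma-0}^{\sigma+0}d\sigma'\,
\frac{\delta}{\delta x_\mu(\sigma')}\frac{\delta}{\delta x_\mu(\sigma)}
\end{equation}
acts, for any smooth matrix field, as~\cite{GN79,Vol19}
\begin{equation}
\Delta\Phi=\frac1N\oint dx^\nu\tr\,(Y_\nu U_{xx}).
\label{DPhi}
\end{equation}
The right-hand side is the variation of $\Phi$ under $\delta A=Y$. Hence
\begin{equation}
\partial_tA_t=Y[A_t]\qquad\Longrightarrow\qquad
\partial_t\Phi[A_t,x]=\Delta\Phi[A_t,x].
\label{flow}
\end{equation}

With the action $S=-\frac1{4g^2}\int\tr F_{\mu\nu}^2$ and $\lambda=g^2N$, the large-$N$ equation for $W=\la\Phi\ra$ is
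\begin{equation}
\Delta W(C)=\lambda\oint dx_\mu\oint dy_\mu\,\delta^{(d)}(x-y)\,W(C_{xy})W(C_{yx}),
\label{LE}
\end{equation}
where $C_{xy}$ and $C_{yx}$ are the two arcs between $x$ and $y$.

\subsection{Why the oscillator must be replaced}

The prescription of Refs.~\cite{Mak88,Mak25} for $\e^{t\Delta}f[x]$ is the $\epsilon\to0$ limit of $\la f[x+\sqrt{2t}\,\xi]\ra_\xi$. Here $\xi$ is a Gaussian loop with
\begin{equation}
\la\xi^\mu(\sigma)\xi^\nu(\sigma')\ra_\xi=\delta^{\mu\nu}G(\sigma-\sigma'),\qquad
G(s)=\e^{-|s|/\epsilon},
\label{osc}
\end{equation}
periodized in $s$. The Fourier modes of $\xi$ have variances $G_j=2\epsilon/(1+u_j^2)$, where $u_j=2\pi j\epsilon$.

Take $\Phi=\exp(iB\oint x^1dx^2)$. By Eq.~\eqref{DPhi} it is harmonic, so a heat kernel should leave it unchanged. The average factorizes over the modes. Integrating over the $j$-th mode of $\xi^2$ gives a Gaussian in the $j$-th mode of $\xi^1$, whose average is largest for $x=0$. Therefore
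\begin{align}
\big|\la\Phi[x+\sqrt{2t}\,\xi]\ra_\xi\big|
&\le\prod_{j\ge1}\Big(1+\frac{16B^2t^2u_j^2}{(1+u_j^2)^2}\Big)^{-1}\nonumber\\
&=\exp\Big(-\frac{\sqrt{1+4B^2t^2}-1+o(1)}{\epsilon}\Big).
\label{constB}
\end{align}
In the last step the logarithm is a Riemann sum, evaluated with $\int_0^\infty du\log\frac{u^2+a^2}{u^2+1}=\pi(a-1)$.

The average thus tends to zero. The reason is that the fluctuation encloses a random area of variance $\sim t^2/\epsilon$. This suggests using fluctuations which retrace themselves.

\section{The Green function from corrugated loops}\label{s3}

A fast oscillation of the contour along straight rays is equivalent to a gauge-covariant averaging of the field. One such averaging is a small step of the gradient flow. Superposing $n$ oscillations with widely separated frequencies performs $n$ steps. The main work is to show that this iteration is stable.

\subsection{The shift formula}

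Fix a smooth real function $\varphi$, supported inside $(0,1)$, with $\int\varphi^2=2d$. Let $e_1,\dots,e_d$ be the coordinate vectors and $e_{d+\mu}=-e_\mu$. Define a loop of period $1$ by
\begin{equation}
\eta(\tau)=\sum_{i=1}^{2d}e_i\,\varphi(2d\tau-i+1),\qquad0\le\tau\le1 .
\end{equation}
It runs out and back along each half-axis and vanishes at integer $\tau$. Its odd moments vanish, and $\int_0^1\eta^\mu\eta^\nu d\tau=2\delta^{\mu\nu}$. Set
\begin{equation}
\xi_n(\sigma)=\frac1{\sqrt n}\sum_{k=1}^n\eta(\omega_k\sigma),\qquad\omega_k=2^{\,n^k},
\label{xin}
\end{equation}
so that $\omega_0=2$ and $\omega_k=\omega_{k-1}^{\,n}$. For a functional $f$ we define
\begin{equation}
P_tf[x]=\lim_{n\to\infty}f[x+\sqrt t\,\xi_n].
\label{Pt}
\end{equation}

Below, $\|\cdot\|$ is the operator norm, maximized for fields over the point and the Lorentz components. We shall prove the following statement.

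\medskip\noindent
{\it Let $A_s$, $0\le s\le t$, solve $\partial_sA_s=Y[A_s]$, with $A_s$ and each of its $x$-derivatives bounded on $[0,t]\times\mathbb R^d$. For every $C^2$ path $x$,
\begin{equation}
\big\|U[A_0,x+\sqrt t\,\xi_n]-U[A_t,x]\big\|\le\frac Cn .
\label{main1}
\end{equation}
The constant depends on $d$, $t$, $\varphi$, $\max|\dot x|$, $\max|\ddot x|$ and the bounds on finitely many derivatives of $A_s$. It does not depend on $N$.}
\medskip

Three consequences may be noted.
\begin{itemize}
\item[i)] By Eq.~\eqref{flow}, $P_t\Phi$ solves the heat equation for $\Delta$. It is independent of $\varphi$ and of the parametrization of $x$.
\item[ii)] A shift respects products of functionals. This is the integrated form of the Leibniz rule obeyed by $\Delta$.
\item[iii)] On a closed manifold of dimension at most four, the flow of a smooth connection stays smooth for all times~\cite{Wal19}. So Eq.~\eqref{main1} holds for all $t$ for smooth periodic fields in $d\le4$. Since $|\Phi|\le1$, dominated convergence gives $P_t\la\Phi\ra=\la\Phi[A_t,x]\ra$ for any probability distribution of such fields.
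\end{itemize}

In the proof we put $h=t/n$. We may take $n$ large, since the left-hand side of Eq.~\eqref{main1} never exceeds $2$.

\subsection{A single corrugation}\label{ss:one}

Let $V(x,y)$ be the phase factor along the straight segment from $x$ to $x+y$. The operator $\e^{y\cdot D}$ sends $\psi(x)$ to $V(x,y)\psi(x+y)$. Write $X^y=\e^{y\cdot D}X\e^{-y\cdot D}$. For a matrix field $X$, and for $D^y_\nu=\partial_\nu+A^y_\nu$, this means
\begin{equation}
X^y=VX(x+y)V^{-1},\qquad
A_\nu^y=VA_\nu(x+y)V^{-1}-\frac{\partial V}{\partial x^\nu}V^{-1}.
\label{Ay}
\end{equation}
Let $\la\cdot\ra_y$ be the average over $\tau\in[0,1]$ with $y=\sqrt h\,\eta(\tau)$. Define the averaged field
\begin{equation}
MA=\la A^y\ra_y ,
\end{equation}
which is again anti-Hermitean.

Consider a path with $|\dot x|\le L$ and $|\ddot x|\le L^2$. Let $\omega$ be a positive integer and $y(\sigma)=\sqrt h\,\eta(\omega\sigma)$. We claim that
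\begin{equation}
\big\|U[A,x+y]-U[MA,x]\big\|\le CL^2/\omega,
\label{one}
\end{equation}
where $C$ involves bounds on $A$ and its first two derivatives.

Let $U(\sigma)$ be the running phase factor along $x+y$, and put $\tilde U=UV(x,y)^{-1}$. Then $\tilde U=U$ at $\sigma=0,1$. Since $y$ moves along rays, $\dot y\cdot\partial_yV=VA(x+y)\cdot\dot y$. The large velocity $\dot y$ therefore cancels, leaving
\begin{equation}
\dot{\tilde U}=\tilde U\,A_\nu^{y(\sigma)}(x(\sigma))\,\dot x^\nu .
\end{equation}
Let $\bar U$ be the running phase factor of $MA$ along $x$. Then
$\frac d{d\sigma}(\tilde U\bar U^{-1})=\tilde U(A^y-MA)_\nu\dot x^\nu\bar U^{-1}$. The function
\begin{equation}
Z_\nu(x,\tau)=\int_0^\tau d\tau'\,\big(A^{\sqrt h\eta(\tau')}-MA\big)_\nu(x)
\end{equation}
is periodic in $\tau$ and vanishes at the integers. Integrating by parts, with $Z_\nu=Z_\nu(x(\sigma),\omega\sigma)$, gives
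\begin{align}
\tilde U(1)\bar U(1)^{-1}-1=-\frac1\omega\int_0^1d\sigma\,\tilde U\Big[&\big(\partial_\mu Z_\nu+A^y_\mu Z_\nu-Z_\nu(MA)_\mu\big)\dot x^\mu\dot x^\nu\nonumber\\
&+Z_\nu\ddot x^\nu\Big]\bar U^{-1}.
\label{parts}
\end{align}
Both $\tilde U$ and $\bar U$ are unitary, which proves Eq.~\eqref{one}.

Now remove the corrugations of $\sqrt t\,\xi_n$ one at a time, starting with the fastest. When the $k$-th is removed, the remaining path has $L\le C\omega_{k-1}$. If the fields $M^kA$, $k\le n$, and their first two derivatives are bounded uniformly in $n$, we obtain
\begin{equation}
\big\|U[A,x+\sqrt t\,\xi_n]-U[M^nA,x]\big\|
\le C\sum_{k=1}^n\frac{\omega_{k-1}^2}{\omega_k}\le Cn\,2^{2-n}.
\label{tele}
\end{equation}
It remains to prove these bounds and to compare $M^nA$ with $A_t$.

\subsection{Bounds on the field strength}

By Eq.~\eqref{Ay}, $MA$ contains one more derivative than $A$. This loss does not occur in gauge-covariant quantities. Put $f_r(A)=\|\nabla_{\mu_1}\cdots\nabla_{\mu_r}F_{\mu\nu}\|$. We show that for $h\le1$
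\begin{equation}
f_r(MA)\le f_r+C_rh\,f_0f_r+h\,\pi_r(f_0,\dots,f_{r-1}),
\label{stab}
\end{equation}
where $f_i=f_i(A)$ on the right. Here and below $\pi_r$ stands for some polynomial with nonnegative coefficients independent of $A$, $N$ and $h$, and $\pi_0=0$.

Differentiating $D^{uy}$ with respect to $u$ gives
\begin{equation}
K^y_\nu\equiv D_\nu^y-D_\nu=\int_0^1du\;y^\mu(F_{\mu\nu})^{uy}.
\label{K}
\end{equation}
For any matrix field $X$ we also have
\begin{equation}
\|X^y\|=\|X\|,\qquad\nabla_\mu(X^y)=(\nabla_\mu X)^y-[K^y_\mu,X^y].
\label{comm}
\end{equation}
Induction on $i$, with $|y|\le C\sqrt h$, yields
\begin{equation}
\|\nabla^iK^y\|\le C\sqrt h\,f_i+h\,\pi_i(f_0,\dots,f_{i-1}).
\label{Kb}
\end{equation}
The same bound holds for $\la K^y\ra_y$.

Let $X[D]=\nabla^rF$, regarded as a nested commutator of $r+2$ operators $D$. Expand
\begin{equation}
X[D+K]=X[D]+X'K+Q(K),
\end{equation}
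where $X'K$ is linear in $K$ and $Q$ collects the remaining terms. Conjugation preserves commutators, so $X[D+K^y]=(X[D])^y$. The linear term commutes with the average. Consequently
\begin{equation}
X[D+\la K^y\ra_y]=\big\la(X[D])^y\big\ra_y-\la Q(K^y)\ra_y+Q(\la K^y\ra_y).
\end{equation}
The first term on the right has norm at most $f_r$. Each monomial in $Q$ contains at least two factors $\nabla^iK$ with $i\le r$, and possibly one factor $\nabla^iF$ with $i\le r-2$. A factor $\nabla^rK$ is accompanied only by a single undifferentiated $K$. Inserting Eq.~\eqref{Kb} proves Eq.~\eqref{stab}.

Next expand $D^y$ to fourth order in $y$. The odd terms average to zero, and $\la y^\mu y^\nu\ra_y=2h\delta^{\mu\nu}$. Thus
\begin{equation}
(MA)_\nu=A_\nu+hY_\nu+\frac16\int_0^1du\,(1-u)^3
\Big\la\big((y\cdot\nabla)^3y^\mu F_{\mu\nu}\big)^{uy}\Big\ra_y .
\label{step}
\end{equation}
By Eqs.~\eqref{comm} and \eqref{Kb}, each covariant derivative of the last term is bounded by $h^2$ times a polynomial in the $f_i$.

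\subsection{The limit $n\to\infty$}

Let $A^{(k)}=M^kA_0$ and $f_*=\sup_{s\le t}f_0(A_s)$. Let $k_*$ be the first $k\le n$ for which $f_0(A^{(k)})>f_*+1$, with $k_*=n$ if there is none.

For $k\le k_*$, all $f_r(A^{(k)})$ are bounded uniformly in $n$. This follows by induction on $r$, because Eq.~\eqref{stab} then takes the form $f_r(A^{(k+1)})\le(1+Ch)f_r(A^{(k)})+Ch$, and $kh\le t$.

By Eq.~\eqref{step}, every covariant derivative of $A^{(k+1)}-A^{(k)}$ is $O(h)$. An ordinary derivative of order $r$ is a combination of covariant ones, with coefficients containing at most $r-1$ derivatives of $A^{(k)}$. A second induction on $r$ therefore bounds all ordinary derivatives of $A^{(k)}$.

Let $\hat A_s$ interpolate linearly between the values $\hat A_{kh}=A^{(k)}$. For $s\le k_*h$ we have shown that
\begin{equation}
\partial_s\hat A=Y[\hat A]+O(h),
\end{equation}
where every $x$-derivative of the error is also $O(h)$.

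The flow is not strictly parabolic, so we compare $\hat A_s$ with $A_s$ through their field strengths. A similar device is used for the Ricci flow in Ref.~\cite{Kot14}. The Bianchi identity and $\nabla_\nu Y_\nu=0$ give, along the exact flow,
\begin{equation}
\partial_sF_{\mu\nu}=\nabla^2F_{\mu\nu}+2[F_{\mu\rho},F_{\rho\nu}],\qquad
\partial_sY_\nu=\nabla^2Y_\nu+2[Y_\mu,F_{\mu\nu}].
\end{equation}
The fields $\hat F$ and $\hat Y$ obey the same equations up to $O(h)$. Put
\begin{equation}
\alpha=\hat A-A,\qquad\chi=(\hat F-F,\hat Y-Y),\qquad u(s)=\|\alpha\|+\|\chi\| .
\end{equation}
We subtract the equations, using
\[
\nabla^2X=\partial^2X+2\partial_\mu[A_\mu,X]-[\partial_\mu A_\mu,X]+[A_\mu,[A_\mu,X]]
\]
and $[\partial_\mu\alpha_\mu,X]=\partial_\mu[\alpha_\mu,X]-[\alpha_\mu,\partial_\mu X]$. The result is
\begin{equation}
\partial_s\alpha=O(u+h),\qquad
(\partial_s-\partial^2)\chi=\partial_\mu\,O(u)+O(u+h).
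\end{equation}
The initial values vanish, and the gradient of the ordinary heat kernel has $L_1$ norm $Cs^{-1/2}$. Hence
\begin{equation}
u(s)\le Ch+C\int_0^sds'\,(s-s')^{-1/2}u(s').
\end{equation}
Substituting this inequality into itself once and applying Gronwall's lemma gives $u\le Ch$.

For large $n$ it follows that $f_0(A^{(k_*)})\le f_*+1$. Therefore $k_*=n$, and all the bounds hold up to time $t$. In particular Eq.~\eqref{tele} applies, and $\|M^nA_0-A_t\|\le C/n$. By unitarity, the phase factors of $M^nA_0$ and $A_t$ along $x$ differ by at most the length of $x$ times $C/n$. This proves Eq.~\eqref{main1}.

\subsection{Plane waves}

Perturbation theory is made of the functionals
\begin{equation}
I(\varepsilon_1,p_1;\dots;\varepsilon_m,p_m)=\int_{\rm cyc}\prod_{j=1}^md\sigma_j\;
\varepsilon_j\cdot\dot x(\sigma_j)\,\e^{ip_j\cdot x(\sigma_j)} .
\label{I}
\end{equation}
The integral runs over all cyclically ordered points of a closed loop, and the momenta are real. We call each pair $(\varepsilon_j,p_j)$ a leg.

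As in the perturbiner method~\cite{RS97}, introduce commuting variables with $\kappa_j^2=0$. Let $E_{ij}$ be the $m\times m$ matrix units, with indices taken mod $m$. Then $I$ is the coefficient of $\kappa_1\cdots\kappa_m$ in $\tr U[A,x]$ for
\begin{equation}
A=\sum_j\kappa_jE_{j,j+1}\,\varepsilon_j\,\e^{ip_j\cdot x}.
\end{equation}
Nonzero products of these terms correspond to blocks $\alpha=(j,j+1,\dots,l)$ of at most $m$ cyclically consecutive legs. Put $p_\alpha=p_j+\dots+p_l$. The fields
\begin{equation}
\sum_\alpha\kappa_j\cdots\kappa_l\,E_{j,l+1}\,v_\alpha\,\e^{ip_\alpha\cdot x},\qquad v_\alpha\in\mathbb C^d,
\label{space}
\end{equation}
form a finite-dimensional space preserved by $M$ and by $Y$.

The shift formula holds on this space too. The flow is an ordinary differential equation which is triangular in the length of $\alpha$, so it has global solutions. By Eq.~\eqref{step}, $M=1+hY+O(h^2)$ uniformly on bounded sets. The usual convergence of Euler's method shows that the $M^kA$ stay bounded and that $M^nA\to A_t$. The identity~\eqref{parts} is unchanged. Its phase factors are no longer unitary, but they are sums of at most $m$-fold integrals and are bounded by $CL^m$. The error in Eq.~\eqref{tele} becomes $Cn\,2^{3m+2-n}$. Thus $P_tI$ exists and is the coefficient of $\kappa_1\cdots\kappa_m$ in $\tr U[A_t,x]$.

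To evaluate it, add $\nabla_\nu\partial_\mu A_\mu$ to the flow equation~\cite{Zwa81,LW11}. This amounts to a $t$-dependent gauge transformation and does not affect the trace. The equation becomes
\[
\partial_tA_\nu=\partial^2A_\nu+[A_\mu,2\partial_\mu A_\nu-\partial_\nu A_\mu]+[A_\mu,[A_\mu,A_\nu]].
\]
In the components~\eqref{space} it reads
\begin{equation}
\partial_tv_\alpha=-p_\alpha^2v_\alpha+\sum_{\alpha=\beta\gamma}V_3(v_\beta,p_\beta;v_\gamma,p_\gamma)
+\sum_{\alpha=\beta\gamma\delta}V_4(v_\beta,v_\gamma,v_\delta),
\label{rec}
\end{equation}
where
\begin{align}
V_3(v,p;v',p')&=i\big[2(v\cdot p')v'-2(v'\cdot p)v+(v\cdot v')(p-p')\big],\nonumber\\
V_4(v,v',v'')&=(v\cdot v')v''-2(v\cdot v'')v'+(v'\cdot v'')v .
\end{align}
Initially $v_\alpha=\varepsilon_j$ for single legs and $v_\alpha=0$ otherwise. We arrive at
\begin{equation}
P_tI=\sum I\big(v_{\alpha_1}(t),p_{\alpha_1};\dots;v_{\alpha_r}(t),p_{\alpha_r}\big),
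\label{cuts}
\end{equation}
summed over all ways of cutting the cyclic list of legs into $r\ge1$ blocks. The three- and four-gluon vertices thus arise from the shift~\eqref{Pt} alone.

\subsection{The Green function}

Differentiating Eq.~\eqref{cuts} at $t=0$ and using Eq.~\eqref{flow}, we find
\begin{equation}
\Delta I=(-\Sigma+{\cal V})I,\qquad\Sigma=\sum_jp_j^2 .
\label{DI}
\end{equation}
The operation ${\cal V}$ merges two or three adjacent legs into one in all possible ways, using $V_3$ or $V_4$.

The functionals appearing in Eq.~\eqref{cuts}, taken with arbitrary polarizations, span a finite-dimensional space invariant under $\Delta$. On this space $P_t=\e^{t\Delta}$, by Eq.~\eqref{flow}. Since ${\cal V}$ shortens the list of legs,
\begin{equation}
\int_0^\infty dt\,\e^{-zt}P_t=\sum_{j=0}^{m-1}\frac1{z+\Sigma}\Big({\cal V}\frac1{z+\Sigma}\Big)^j .
\label{res}
\end{equation}
All eigenvalues of $\Delta$ are therefore real and nonpositive. Let $\Pi$ be the spectral projector onto its generalized kernel, and define
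\begin{equation}
\GG f=-\int_0^\infty dt\,P_t(1-\Pi)f .
\end{equation}
The integral converges exponentially, and
\begin{equation}
\GG\Delta=\Delta\GG=1-\Pi .
\label{inv}
\end{equation}

The operators $\Pi$ and $-\GG$ are the coefficients of $z^{-1}$ and $z^0$ in Eq.~\eqref{res}. Their denominators are thus sums of squares of momenta. A pole at $z=0$ requires $\Sigma=0$ at some stage, after which all legs keep zero momentum. So $\Pi I$ contains only functionals~\eqref{I} in which every momentum vanishes. If $\Pi f=0$, then
\begin{equation}
\GG f[x]=-\int_0^\infty dt\,\lim_{n\to\infty}f[x+\sqrt t\,\xi_n].
\label{green}
\end{equation}

\section{Iterative solution to all orders}\label{s4}

The loop equation is now iterated with the Green function~\eqref{green}. As at second order in Ref.~\cite{Mak25}, we use dimensional regularization and apply the Green function under the momentum integrals. The result is an identity between integrands.

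\subsection{The iterative scheme}

A contribution of order $\lambda^\ell$ is an integral over $\ell$ momenta $k_1,\dots,k_\ell$. By an {\it integrand} we mean a finite sum of terms $R(k)I$ with the following properties. The momenta in $I$ are integer combinations of the $k_i$ and sum to zero. The coefficient $R$ is homogeneous, and is a tensor polynomial in the $k_i$ divided by sums of squares of integer combinations of them. Its indices are contracted with the polarizations.

An integrand is regarded as a functional of the loop at generic $k$. Integration by parts along the contour is therefore an equality. We write $f\simeq f'$ if $f-f'$ can be reduced to zero by two further operations:
\begin{itemize}
\item[a)] a unimodular integer change of the $k_i$ in any term;
\item[b)] dropping a scaleless term, that is, one in which some of the $k_i$ occur only in a homogeneous factor containing no other momenta.
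\end{itemize}
Neither changes the dimensionally regularized integral. The shift~\eqref{Pt} is performed in integer $d$, but Eq.~\eqref{rec} involves only scalar products. All identities below thus have the same tensor form in every $d$ and are continued as usual.

The operators $\Delta$, $\Pi$ and $\GG$ map integrands to integrands. They act only on $I$ and involve only the momenta entering it, so they respect a) and b). In $\Pi f$ no momentum enters the contour, and every term is scaleless. Equation~\eqref{inv} then gives
\begin{equation}
\GG\Delta f\simeq\Delta\GG f\simeq f
\label{inv2}
\end{equation}
for every integrand $f$.

Let $w_\ell$ be the sum of the planar Feynman-gauge diagrams of order $\lambda^\ell$ for $W$, including Faddeev--Popov ghosts, and let $w_0=1$. Tadpole diagrams, in which some line is forced to carry zero momentum, are omitted as usual. Let $j_\ell$ be the order $\lambda^\ell$ of the right-hand side of Eq.~\eqref{LE}. It is formed from the diagrams $w_0,\dots,w_{\ell-1}$ on the two arcs, with the delta function written as a Fourier integral. Using a), we symmetrize $j_\ell$ under reversal of all the momenta in each connected component separately. The delta function counts as a component with two legs.

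The result of this section is the following.

\medskip\noindent
{\it For every $\ell\ge1$ and generic momenta, the limit and the integral below converge, and
\begin{equation}
-\int_0^\infty dt\,\lim_{n\to\infty}j_\ell[x+\sqrt t\,\xi_n]\;\simeq\;w_\ell[x].
\label{main2}
\end{equation}
Moreover, every integrand $f$ with $\Delta f\simeq j_\ell$ satisfies $f\simeq w_\ell$.}
\medskip

Starting from $W=1$, each iteration therefore produces the full set of planar diagrams of the next order. We first compute two orders directly.

\subsection{The orders $\lambda$ and $\lambda^2$: gluon polarization}

At first order the current is $j_1(k)=I(e_\mu,k;e_\mu,-k)$, summed over $\mu=1,\dots,d$. Merging its two legs gives $\oint dx^\mu=0$. Hence $P_tj_1=\e^{-2tk^2}j_1$ and
\begin{equation}
\GG j_1=-\frac{j_1(k)}{2k^2},
\label{w1}
\end{equation}
which is one-gluon exchange.

At second order, before symmetrization,
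\begin{equation}
j_2\simeq-\Big(\frac1{k^2}+\frac1{q^2}\Big)I_4,\qquad
I_4=I(e_\mu,k;e_\mu,-k;e_\nu,q;e_\nu,-q).
\label{j2}
\end{equation}
Put $u_j=\dot x(\sigma_j)$, take $p_1+p_2+p_3=0$, and introduce
\begin{align}
\Gamma(u_1,u_2,u_3)&=i(u_1\cdot u_2)\,(p_1-p_2)\cdot u_3+\text{cyclic permutations},\nonumber\\
I_3&=\int_{\rm cyc}d^3\sigma\;\Gamma(u_1,u_2,u_3)\,\e^{i\sum_jp_j\cdot x(\sigma_j)} .
\end{align}
The diagrams with two gluons and with the three-gluon vertex are
\begin{equation}
w^{(4)}=\frac{I_4}{2k^2q^2},\qquad w^{(3)}=\frac{I_3}{3p_1^2p_2^2p_3^2}.
\end{equation}
We find $\GG j_2$ by applying Eq.~\eqref{DI} to them.

For $w^{(4)}$ the term $-\Sigma$ gives $j_2$. Merging three legs, or the two legs of one gluon, gives scaleless terms. The other two mergers are equal after relabeling. Together they give $1/(p_1^2p_2^2)$ times a three-leg functional with the vertex
\[
u_3\cdot V_3(u_2,-p_2;u_1,-p_1)=\Gamma-i(u_2\cdot u_3)(p_1\cdot u_1)+i(u_3\cdot u_1)(p_2\cdot u_2).
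\]
The last two terms are total derivatives in $\sigma_1$ and $\sigma_2$. They integrate to $j_1(p_2)+j_1(p_1)-2j_1(p_3)$, of which the first two are scaleless. Hence
\begin{equation}
\Delta w^{(4)}\simeq j_2+\frac{I_3-2j_1(p_3)}{p_1^2p_2^2}.
\label{Dw4}
\end{equation}

For $w^{(3)}$ the term $-\Sigma$ gives $-I_3/(p_1^2p_2^2)$ by cyclic symmetry. The merger of all three legs vanishes. The three mergers of pairs are equal, and together give $1/(p_1^2p_2^2p_3^2)$ times a two-leg functional. Its velocities $u$ and $u_3$ may be projected orthogonally to $p_3$, since the longitudinal parts integrate to zero around the loop. Its vertex is then
\begin{align}
&\Gamma(e_\mu,e_\nu,u_3)\;u\cdot V_3(e_\mu,p_1;e_\nu,p_2)\nonumber\\
&\qquad=-4(d-2)(p_1\cdot u)(p_1\cdot u_3)-2(p_1^2+p_2^2+p_3^2)(u\cdot u_3).
\label{vert}
\end{align}

Integrate over $p_1$ at fixed $p_3=p$, and set
\begin{equation}
{\cal B}(p)=\int\frac{d^dp_1}{(2\pi)^d}\frac1{p_1^2(p_1+p)^2}.
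\end{equation}
Under this integral the transverse part of $p_1^\mu p_1^\nu$ is replaced by $-p^2\delta^{\mu\nu}/(4(d-1))$. The terms with $p_1^2$ and $p_2^2$ in Eq.~\eqref{vert} are scaleless. The merged term therefore equals $-\frac d{d-1}{\cal B}j_1$. Adding Eq.~\eqref{Dw4}, we obtain
\begin{equation}
\Delta\big(w^{(4)}+w^{(3)}\big)=j_2-\frac{3d-2}{d-1}\,{\cal B}(p)\,j_1(p),
\end{equation}
understood under the remaining integrals. Equations~\eqref{inv2} and \eqref{w1} now give
\begin{equation}
\GG j_2=w^{(4)}+w^{(3)}-\frac{3d-2}{d-1}\,{\cal B}(p)\,\frac{j_1(p)}{2p^2}.
\label{order2}
\end{equation}

The last term multiplies the propagator by $1+\lambda\frac{3d-2}{d-1}{\cal B}(p)$. This is the one-loop polarization in Feynman gauge, whose transverse part receives $\frac{6d-5}{2(d-1)}$ from the gluon loop and $\frac1{2(d-1)}$ from the ghost loop. In terms of the conventional coupling $g_s^2=2g^2$, the correction is $\frac53g_s^2N{\cal B}$ as $d\to4$.

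\subsection{The order $\lambda^\ell$: all planar diagrams}

We first show that $\Pi j_\ell=0$ exactly, so that the left-hand side of Eq.~\eqref{main2} converges and equals $\GG j_\ell$.

By Eq.~\eqref{rec}, $v_\alpha(t)$ decays exponentially if $p_\alpha\neq0$. Only cuttings with all $p_\alpha=0$ can therefore contribute a non-decaying term to Eq.~\eqref{cuts}. The leg momenta of a connected component are constrained only by their sum. At generic momenta, a block with $p_\alpha=0$ must thus consist of all the legs of some set of components. Contract $v_\alpha(t)$ with the coefficients of those components. The result is an $O(d)$-covariant vector function of their momenta, and those momenta occur nowhere else in the term. It changes sign when they are all reversed, so the term cancels in the symmetrized $j_\ell$. Hence $P_tj_\ell$ decays exponentially.

Next we need
\begin{equation}
\Delta w_\ell\simeq j_\ell .
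\label{FP}
\end{equation}
This is the known validity of the loop equation in gauge-fixed perturbation theory. We go through the argument to check that it uses only the operations a) and b).

Write the total action as $S_{\rm tot}=S+\brs\Psi$, where $\brs\Psi$ contains the gauge-fixing and ghost terms. The BRST operator acts by $\brs A=\nabla c$, $\brs c=-c^2$, $\brs\bar c=b$ and $\brs b=0$, and $\brs S_{\rm tot}=0$. For a variation $T$ of the fields which is polynomial at each order, the Schwinger--Dyson identity is
\begin{equation}
\la TS_{\rm tot}\ra\simeq\la\operatorname{div}T\ra ,
\label{SD}
\end{equation}
where $\operatorname{div}$ is the graded functional divergence.

Equation~\eqref{SD} holds by pairing graphs~\cite{tHV72}. The quadratic part of the action contributes an inverse propagator, which contracts the adjacent line to a point. If that line ends on an interaction vertex, the graph cancels the one in which $T$ acts on that vertex. If it ends on a field in $T$, the graph belongs to the right-hand side. Paired graphs carry the same momenta up to a). A graph has no partner only when the line to be contracted is an omitted tadpole line. In that case it contains a subgraph which is attached at a single vertex and has no legs on the contour. The vertex is polynomial in the momenta, so the graph is a sum of scaleless terms.

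Apply Eq.~\eqref{SD} to $T=X\brs$, with $X$ a polynomial functional. The divergence of $\brs$ itself is a contracted closed line and is scaleless. This leaves
\begin{equation}
\la\brs X\ra\simeq0 .
\label{ST}
\end{equation}

Now take the variation which leaves $c$, $\bar c$ and $b$ fixed and acts on the gauge field by
\begin{equation}
TA_\nu(z)=\frac{g^2}N\oint dx_\nu\,\delta^{(d)}(z-x)\,U_{xx}.
\end{equation}
Equation~\eqref{DPhi} and differentiation of the path-ordered exponential give
\begin{equation}
TS=\Delta\Phi,\qquad
\operatorname{div}T=\lambda\oint dx_\mu\oint dy_\mu\,\delta^{(d)}(x-y)\,\Phi(C_{xy})\Phi(C_{yx}).
\end{equation}
Integration by parts along the contour gives $\brs U_{xx}=[U_{xx},c(x)]$, at fixed momenta. Since also $T\brs A=[TA,c]$, the operators $T$ and $\brs$ commute. By Eq.~\eqref{ST},
\[
\la T\brs\Psi\ra=\la\brs T\Psi\ra\simeq0,
\]
and Eq.~\eqref{SD} reduces to $\la\Delta\Phi\ra\simeq\la\operatorname{div}T\ra$. For the group $U(N)$ each ribbon graph carries a definite power of $N$, so this identity holds separately for each power. At the leading power only planar graphs remain, and none of them joins the two traces in $\operatorname{div}T$. This is Eq.~\eqref{FP}.

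Finally, apply $\GG$ to Eq.~\eqref{FP} and use Eq.~\eqref{inv2}:
\begin{equation}
\GG j_\ell\simeq\GG\Delta w_\ell\simeq w_\ell .
\end{equation}
If $\Delta f\simeq j_\ell$, the same step gives $f\simeq\GG j_\ell\simeq w_\ell$. Both parts of the statement are proved.

\subsection{Remark on the oscillator at order $\lambda^2$}

The effect found in Eq.~\eqref{constB} is already present in the second iteration with the measure~\eqref{osc}. Put $\zeta=\sqrt{2t}\,\xi$, $H(s)=2tG(s)$ and ${\cal E}=\exp(-tp^2-tp'^2-p\cdot p'H)$. For two legs a distance $s$ apart, Wick's theorem gives
\begin{align}
&\big\la\varepsilon\cdot\dot\zeta(0)\;\varepsilon'\cdot\dot\zeta(s)\;\e^{ip\cdot\zeta(0)+ip'\cdot\zeta(s)}\big\ra_\xi
=-(\varepsilon\cdot\varepsilon')\frac d{ds}\big(\dot H{\cal E}\big)\nonumber\\
&\qquad\qquad-\big[(\varepsilon\cdot\varepsilon')(p\cdot p')-(\varepsilon\cdot p')(\varepsilon'\cdot p)\big]\dot H^2{\cal E}.
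\end{align}
With the convention $\dot G(0)=0$ of Ref.~\cite{Mak25}, the first term has a finite limit after integration by parts. The second does not, because $\int_0^\infty ds\,\dot H^2{\cal E}=\gamma/\epsilon$ with $\gamma>0$ independent of $\epsilon$.

A cluster of $r$ legs within a distance $\sim\epsilon$ has measure $\epsilon^{r-1}$, and each velocity contributes at most $\epsilon^{-1}$. A cluster is thus at most of order $\epsilon^{-1}$, and an isolated leg is of order one. In $I_4$ the order $\epsilon^{-2}$ requires two pairs. The pairing $(12)(34)$ is independent of $x$ at this order. The pairing $(23)(41)$ gives
\begin{align}
&\la j_2[x+\zeta]\ra_\xi-\la j_2[\zeta]\ra_\xi
=\frac{\gamma^2}{\epsilon^2}\Big(\frac1{k^2}+\frac1{q^2}\Big)\big[(d-2)(k\cdot q)^2+k^2q^2\big]\nonumber\\
&\qquad\qquad\times\Big(1-\Big|\int_0^1d\sigma\,\e^{i(q-k)\cdot x(\sigma)}\Big|^2\Big)+o(\epsilon^{-2}),
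\end{align}
where $j_2$ is given by Eq.~\eqref{j2} and $\gamma$ is taken at $p=-k$, $p'=q$. The factors $1-G$ which Ref.~\cite{Mak25} inserts between the two ends of a line tend to $1$ in this region. The coefficient of $\epsilon^{-2}$ is positive for a nonconstant loop and generic momenta, at every $t>0$. The second iteration with the oscillator therefore has no limit at fixed momenta, whereas the corrugated shift gives Eq.~\eqref{order2}.

\subsection{Remark on the scope of the results}

Equation~\eqref{main1} is nonperturbative and concerns smooth gauge fields. Equation~\eqref{main2} concerns bare, dimensionally regularized perturbation theory, with $n\to\infty$ taken before the integrations over $t$ and the momenta. The uniqueness statement refers to the class of integrands defined above. Convergence of the series in $\lambda$, and solutions invisible in perturbation theory, are not addressed here.

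\end{document}
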